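# Spin-charge separation at all temperatures in one-dimensional Fermi gases: exact decoupling and a universal spin profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time evolution of a localized pulse of arbitrary amplitude in the repulsive one-dimensional Fermi gas, within Euler-scale generalized hydrodynamics (GHD) and on an unmagnetized background. At $T=0$ the magnetization spreads ballistically and vanishes identically outside the spin light cone. At every $T>0$ the separation is of a stronger kind. The excess charge leaves ballistically, while the magnetization is exactly zero outside a window of size $\sqrt t$. Inside this window it converges to a universal profile, whose width is fixed by the spin susceptibility. The mean excess density in the window is at most quadratic in the mean magnetization. The results hold for any coupling and include all spin bound states.

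## I. Introduction

In a one-dimensional metal, disturbances of the density and of the magnetization travel separately. Cold atoms make this spin-charge separation (SCS) visible in real time [1,2]. Its usual description is the Luttinger liquid, which requires weak perturbations and low temperature.

GHD [3] has neither restriction. Following a study of bipartitioning protocols [4], Scopa, Calabrese and Piroli [5] applied it to pulses in the repulsive Fermi gas. At $T=0$ they showed that the magnetization at the charge peak is exponentially small. They also found numerically that the density at the spin peak obeys $|\Delta\varrho|\sim|\Delta m|^2$. At $T>0$ they integrated the equations to finite times and saw the spin peaks melt above a temperature $T_0$. Later work on this gas has treated trap quenches [6] and Drude weights [7].

A separate line of work concerns spin chains at zero field. There the magnetization is carried by the longest bound states [8]. At the isotropic point its linear response at $T>0$ is superdiffusive [9–11], with a crossover from Luttinger behavior at low $T$ [12]. To our knowledge, the late-time fate of a pulse of finite amplitude has not been determined.

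Here we solve this problem for the untrapped gas. We show that the decoupling becomes exact, and that it has no upper temperature limit. We also show that a ballistic spin pulse is a transient at any $T>0$, and we obtain the profile that replaces it.

Section II sets up the equations. Section III treats $T=0$, and Sec. IV contains the main result, for $T>0$. We conclude in Sec. V. The proofs are in the appendices.

## II. The model

### A. The thermodynamic description

We consider spin-1/2 fermions with Hamiltonian $-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$, $c>0$, and choose the unit of length so that $c=2$. The label $a=0$ denotes the charge quasiparticles, and $a=n\ge1$ the spin bound states ($n$-strings). Each species has a rapidity distribution $\rho_a$, a total density $\sigma_a$ and an occupation $\vartheta_a=\rho_a/\sigma_a$. The Bethe equations are [13]

$$\sigma_0=\frac1{2\pi}+\sum_n\phi_n*\rho_n,\qquad \sigma_n=\phi_n*\rho_0-\sum_m\Phi_{nm}*\rho_m, \tag{1}$$

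where $\phi_n(\lambda)=n/[\pi(n^2+\lambda^2)]$ and

$$\Phi_{nm}=(1-\delta_{nm})\phi_{|n-m|}+2\phi_{|n-m|+2}+\dots+2\phi_{n+m-2}+\phi_{n+m}.$$

The velocities $v_a$ solve the same equations with $\sigma\to v\sigma$, $\rho\to v\rho$ and $1/2\pi\to k/\pi$. We write $k$ for a charge rapidity.

Let $\tau_n=\sigma_n-\rho_n$ be the string hole densities, and set $\tau_0=\rho_0$. The second equation in (1) has the decoupled form

$$\sigma_n=(P\tau)_n,\qquad (Pf)_n=s*(f_{n-1}+f_{n+1}),\qquad s(\lambda)=\frac1{4\cosh(\pi\lambda/2)}. \tag{2}$$

The density and magnetization are

$$\varrho=\int\rho_0,\qquad m=\frac\varrho2-\sum_nn\int\rho_n=\frac12\lim_{n\to\infty}\int\tau_n . \tag{3}$$

A thermal state in a field $h\ge0$ has $\vartheta_a=1/(1+\eta_a)$. Here $\eta_a$ is the even solution, with $\eta_0^{-1}$ and each $\ln\eta_n$ bounded, of [13]

$$\ln\eta_0=\frac{k^2-\mu-h}T-\sum_n\phi_n*\ln(1+\eta_n^{-1}),\qquad \ln\eta_n=(PY)_n. \tag{4}$$

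In (4), $Y_0=-\ln(1+\eta_0^{-1})$, $Y_n=\ln(1+\eta_n)$, and $Y_n/n\to2h/T$ uniformly in $\lambda$. In a ground state, $\vartheta_0$ and $\vartheta_1$ are indicator functions of Fermi seas and the higher strings are empty. At $T=h=0$ one has $\vartheta_1\equiv1$.

For bounded $\mu$ and $h$, all these states satisfy

$$\vartheta_0\le Ce^{-\epsilon k^2},\qquad \vartheta_n\le n^{-2}, \tag{5}$$

for some $\epsilon>0$ (Appendix C).

### B. The GHD equations

Without external forces, the GHD equations are

$$\partial_t\rho_a+\partial_x(v_a\rho_a)=0. \tag{6}$$

By (1), $\sigma_a$ and $\tau_n$ obey the same equation. We can therefore introduce height fields $X_a,N_a,H_n$ that vanish at $x=t=0$ and satisfy

$$dX=\sigma(dx-v\,dt),\qquad dN=\rho(dx-v\,dt),\qquad dH=\tau(dx-v\,dt).$$

All three are constant along characteristics. Hence $N_a=F_a(X_a)$, where the function $F_a$ depends on the rapidity and is fixed by the initial state. It satisfies $F_a(0)=0$, and its slope is the initial occupation. With $G_n(X)=X-F_n(X)$, the problem at each point $(t,x)$ becomes

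$$H_0=N_0=F_0(X_0),\qquad X_0=\frac{x-2kt}{2\pi}+\sum_n\phi_n*F_n(X_n), \tag{7a}$$

$$H_n=G_n(X_n),\qquad X_n=(PH)_n\qquad(n\ge1). \tag{7b}$$

This reformulation is due to Hübner and Doyon [14], and like them we use it to define the solution. Their bound on the scattering kernel fails for an infinite tower of strings. Appendix A therefore shows that (7) has a unique solution with $\sup_n\int|H_n|<\infty$, and that its derivatives solve (6) weakly.

## III. Pulse-perturbation dynamics

The gas is prepared in local equilibrium at temperature $T$, with chemical potential $\mu-V(x)$ and field $h(x)\ge0$. The functions $V$ and $h$ are bounded and vanish outside $[-w,0]$, but are otherwise arbitrary. At $t=0$ both are switched off. This is the untrapped protocol of Ref. [5], with pulses of compact support.

A bar denotes the background, which has $h=0$ and nonzero density. The pulse enters through its contents

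$$(\ell^X,\ell^N,\ell^H)=\int_{-w}^0(\sigma,\rho,\tau)\big|_{t=0}\,dx .$$

We assume that the total magnetization $M$ is positive, and we study

$$\mathcal M(t,x)=\int_x^\infty m\,dy,\qquad \mathcal Q(t,x)=\int_x^\infty(\varrho-\bar\varrho)\,dy .$$

A ray $x=\xi t$ is called regular if the background velocities take the value $\xi$ only on a null set of rapidities. All but countably many rays are regular, and so is $\xi=0$.

**Theorem 1.** Let $T=0$ and $v_s=\sup|\bar v_1|$. There is a constant $C$ such that $m(t,x)=0$ for $|x|>v_st+C$. On regular rays,

$$\lim_{t\to\infty}\mathcal M(t,\xi t)=\frac12\int_{\bar v_1(\lambda)>\xi}\ell_1^H(\lambda)\,d\lambda. \tag{8}$$

The proof is in Appendix B. Any charge signal that outruns the spin velocity thus carries exactly zero magnetization. Moreover, (8) is continuous at $\xi=0$, so asymptotically no magnetization stays in a window of size $o(t)$. We show next that any nonzero temperature reverses this last conclusion.

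## IV. Nonzero temperatures

Two background quantities set the scale of the spin pulse:

$$\alpha=\lim_{n\to\infty}n\int\bar\tau_n\,d\lambda,\qquad \beta=\lim_{n\to\infty}n\int\lambda\,\bar v_n\bar\tau_n\,d\lambda. \tag{9}$$

Both limits exist and are positive (Appendix C). The shape of the pulse comes from a problem without parameters, posed on the half-plane $y>0$, $q\in\mathbb R$:

$$y^2(\partial_y^2+\partial_q^2)U=2\,\mathrm{sgn}(U)\,(|U|-y)^+,\qquad U=y^2q+O(y). \tag{10}$$

The $O(y)$ bound is uniform on the half-plane, and $z^\pm=\max(\pm z,0)$. Problem (10) has a unique solution (Appendix E). Its boundary derivative $\Psi(q)=\partial_yU(0,q)$ is continuous, odd and nondecreasing, and equals $1$ for $q\ge\sqrt6$.

**Theorem 2.** Let $T>0$.

(i) There is a constant $K$ such that, for all $t\ge0$,

$$m(t,x)=0\qquad\text{for }|x|>K\sqrt{1+t}. \tag{11}$$

(ii) With $R(t)=\sqrt{2\beta Mt}/\alpha$,

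$$\lim_{t\to\infty}\ \sup_x\Big|\mathcal M(t,x)-\frac M2\Big[1-\Psi\Big(\frac x{R(t)}\Big)\Big]\Big|=0. \tag{12}$$

(iii) On regular rays,

$$\lim_{t\to\infty}\mathcal Q(t,\xi t)=2\pi\sum_{a\ge0}\int_{\bar v_a>\xi}\bar\sigma_a\,(\ell^N_a-\bar\vartheta_a\ell^X_a)\,d\lambda. \tag{13}$$

For each $K'$ there is a constant $C$ such that, for large $t$,

$$|\mathcal Q(t,x)-\mathcal Q(t,x')|\le Ct^{-1/2}\qquad\text{whenever }|x|,|x'|\le K'\sqrt t. \tag{14}$$

Parts (i) and (iii) are proved in Appendix D, and part (ii) in Appendix E.

Since $\Psi$ is continuous, $\sqrt t$ is the true width of the spin pulse and not only an upper bound. The limiting shape is independent of $c$, $T$, $\mu$ and of the initial profiles. The width depends on the pulse only through $M$.

The width can be expressed through the zero-field susceptibility $\chi=\partial m/\partial h$. Appendix C gives $\alpha=2T\chi$ and $\partial_\mu\beta=\alpha$, using the standard smooth dependence of the solution of (4) on its parameters. Restoring $c$,

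$$R(t)^2=\frac{2Mt}{c\,T\,\chi(\mu,T)^2}\int_{-\infty}^\mu\chi(\mu',T)\,d\mu'. \tag{15}$$

Theorem 2 is a strong form of SCS. Outside the window (11) there is excess charge but no magnetization at all. Averaged over the window, the magnetization is of order $t^{-1/2}$, while the excess density is $O(t^{-1})$ by (14). For these averages we therefore have

$$|\Delta\varrho|\le C|\Delta m|^2\qquad\text{at every }T>0 .$$

This is a finite-temperature counterpart of the quadratic law of Ref. [5].

The exponent has a simple heuristic explanation. Strings of length $n$ move through the background at speeds of order $1/n$, so they reach distances of order $t/n$. The pulse expels the strings with $n\gtrsim1/m$, and in return they see it as a region of length of order $nM$. The two lengths agree for $n\sim\sqrt{t/M}$, which gives a width $\sqrt{Mt}$. The proof makes this precise by showing that (7b) converges to (10) for strings of this size.

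## V. Conclusions

We have obtained the late-time profiles of spin and charge after a pulse of arbitrary strength, for every coupling and temperature. By Theorems 1 and 2, the limits $T\to0$ and $t\to\infty$ do not commute. The moving spin peaks seen at low $T$ in Ref. [5] thus belong to a transient regime, which we expect to last until $v_st\sim R(t)$.

Our theorems concern the Euler equations, so the pulse width is taken large before the time. Heuristically, the $t^{2/3}$ broadening of Refs. [9–11] overtakes $R(t)$ only at times of order $M^3$. This leaves a long interval $M\ll t\ll M^3$ in which (12) should be observable. We have not treated harmonic traps, pulses with Gaussian tails, or fields that change sign.

## Appendix A: The height equations

We write $\|\cdot\|$ for the $L^1$ norm in rapidity, and

$$r^2=n^2+\lambda^2,\qquad \nu=n/r^2,\qquad p=\lambda/r^2 .$$

Thus $\phi_n=\nu/\pi$. The symbol $\asymp$ denotes two-sided bounds up to positive constants. Constants never depend on $n$, $\lambda$ or $t$, and $\epsilon$ may decrease from line to line.

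For $n\ge1$, a shift of $\lambda$ by $k$ changes $r$ by at most a factor $1+|k|$. Convolution with a Gaussian therefore preserves bounds by powers of $\nu$.

**Maximum principle.** Suppose that $D_n\ge0$, $D_j=0$, $D_n\le(PD)_n$ for $n>j$, and $\|D_n\|=o(n)$. Then $D=0$, because $\|D_n\|$ is convex, nonnegative and sublinear, and vanishes at $n=j$.

The same holds for numerical sequences. It also holds on $\lambda>0$ when $P$ acts on odd functions, since the kernel $s(\lambda-\lambda')-s(\lambda+\lambda')$ is positive there.

Each $G_n$ is nondecreasing and 1-Lipschitz. Taking $D=(H-H')^+$ then gives a comparison principle: if $H\le G(PH)$, $H'\ge G(PH')$ and $H_0\le H_0'$, with bounded norms, then $H\le H'$.

We use two further facts. First, $\phi_n*g$ is invariant under $P$, with the convention $\phi_0*g=g$. Second, if $d_n$ is bounded and $d_{n+1}+d_{n-1}-2d_n=2e_n$, then

$$d_j-d_\infty=2\sum_{n>j}(n-j)e_n, \tag{A1}$$

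provided $e_n\ge0$ or $\sum n|e_n|<\infty$.

**Existence and uniqueness.** Fix $H_0\in L^1$. The functions $\mp\phi_n*|H_0|$ are a subsolution and a supersolution of (7b). Monotone iteration gives a solution between them, and it is unique by comparison.

Consider two such solutions and denote their differences by $\delta$. Since $F_n$ and $G_n$ are both nondecreasing,

$$|\delta H_n|+|\delta N_n|=|\delta X_n|\le(P|\delta H|)_n .$$

The maximum principle and (A1), applied to $\|\delta H_n\|$, give

$$|\delta H_n|\le\phi_n*|\delta H_0|,\qquad \sum_{n\ge1}n\|\delta N_n\|\le\tfrac12\|\delta H_0\|. \tag{A2}$$

By (5) and (A2), the right side of (7a) maps $N_0\in L^1$ into $L^1$ and is a contraction with ratio $1/2$. Hence (7) has a unique solution. The standard identity $(1-P)(1+\Phi)=1$ [13] and the maximum principle return the coupled form

$$X_n=\phi_n*N_0-\sum_m\Phi_{nm}*N_m .$$

For linear functions $F_a(X)=\vartheta_aX$, the same argument solves (1) and the velocity equations. For any occupations obeying (5), it gives

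$$\frac1{2\pi}\le\sigma_0\le C,\qquad |v_0\sigma_0|\le C(1+|k|),\qquad 0\le\sigma_n\le C\nu,\qquad |v_n\sigma_n|\le C\nu. \tag{A3}$$

If the occupations are even, the iteration also preserves odd functions that are nonnegative for $\lambda>0$. Thus $v_a\sigma_a\ge0$ for $\lambda>0$, and $v_0\sigma_0\ge k/\pi$ for $k>0$.

Difference quotients of (7) in $x$ or $t$ solve these linear equations, with occupations $\delta N_a/\delta X_a$ that obey (5). By (A3) the heights are Lipschitz. Their derivatives satisfy (1) and the velocity equations almost everywhere, and equality of mixed derivatives gives (6). The initial heights solve (7) at $t=0$. Finally, by (3) and bounded convergence, the quantity

$$\mathcal M=-\frac12\lim_{n\to\infty}\int H_n\,d\lambda \tag{A4}$$

has $x$-derivative $-m$. We show below that it vanishes for large $x$, so it agrees with the definition in Sec. III.

**Distance from the background.** The background heights are $\bar X_a=\bar\sigma_a(x-\bar v_at)$, and similarly for $\bar N$ and $\bar H$. Write $F_a(X)=\bar\vartheta_aX+f_a(X)$. The pulse occupies $-\ell^X_a\le X\le0$, so

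$$f_a=0\ \ (X\ge0),\qquad f_a=\bar\vartheta_a\ell^X_a-\ell^N_a\ \ (X\le-\ell^X_a),\qquad -\ell^N_a\le f_a\le\bar\vartheta_a\ell^X_a. \tag{A5}$$

From now on $\delta$ denotes the difference from the background. We claim that, uniformly in $t$ and $x$,

$$|\delta X_0|\le C,\qquad |\delta N_0|\le Ce^{-\epsilon k^2},\qquad |\delta H_n|,\ |\delta X_n|\le A\nu, \tag{A6}$$

for some constant $A$.

Put $E_n=\phi_n*\ell_0^N\le C\nu$. Since $\ell^X=P\ell^H\ge\ell^H$, the maximum principle gives $\ell^H_n\le\ell^X_n\le E_n$. Let $H^*$ solve (7b) with $H_0^*=\bar N_0$. By (A5), $\bar H-E$ is a subsolution and $\bar H+E-\ell^H$ is a supersolution. Hence $|H^*-\bar H|\le E$, and so $|N_n^*-\bar N_n|\le2E_n/n^2$.

Comparing $H$ with $H^*$ through (A2), we find

$$\sum_{n\ge1}\|\delta N_n\|\le\tfrac12\|\delta N_0\|+C .$$

On the other hand, (7a) gives $\|\delta N_0\|\le\sum_{n\ge1}\|\delta N_n\|+\|f_0\|$. Both quantities are therefore bounded. The first two bounds in (A6) now follow from (7a) and (5). The last follows from (A2) and $\delta X=P\delta H$.

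## Appendix B: Zero-temperature limit

At $T=0$ we have $F_n=0$ for $n\ge2$. Hence $H_n=\phi_{n-1}*H_1$, and

$$\mathcal M=-\tfrac12\int H_1,\qquad X_1=s*H_0+s*\phi_1*H_1 .$$

Since $\bar\vartheta_1=1$, the function $G_1$ equals $0$ for $X\ge0$ and $-\ell^H_1$ for $X\le-\ell_1^X$. Also $G_1(X)\ge\min(X,0)$.

The background has $\bar\sigma_1=s*\bar\rho_0\asymp s$ and $\bar X_1=s*\bar H_0$. The function $\delta H_0$ is bounded and supported in a fixed interval. Therefore

$$s*H_0\ge\bar\sigma_1\,(x-v_st-C).$$

When the right side is nonnegative, $|H_1|\le s*\phi_1*|H_1|$. This kernel has mass $1/2$, so $H_1=0$ and $\mathcal M=0$. The left side of the pulse is treated by the reflection $(x,\lambda)\to(-w-x,-\lambda)$, which replaces $H$ by $-(H+\ell^H)$.

On a regular ray, (A6) shows that $X_1\to\pm\infty$ according to the sign of $\xi-\bar v_1$. Dominated convergence gives (8). The ray $\xi=0$ is regular because $\bar v_1\bar\sigma_1=s*(\bar v_0\bar\rho_0)>0$ for $\lambda>0$. ∎

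## Appendix C: The thermal states

**Occupations.** Let $\gamma=h/T$ and $[n]=\sinh(n\gamma)/\sinh\gamma$, with $[n]=n$ at $h=0$. The sequence $Y_n=\ln[n]^2$ solves the recursion in (4) for $n\ge2$, and $\ln\eta=\ln(e^Y-1)$ has slope at least one as a function of $Y$. It follows that

$$\big(\ln[n]^2-\inf Y_n\big)^+\quad(n\ge1)\qquad\text{and}\qquad\big(\sup Y_n-\ln[n+1]^2\big)^+\quad(n\ge0)$$

are convex sequences. They are sublinear and vanish at their first index, so they vanish identically:

$$[n+1]^{-2}\le\vartheta_n\le[n]^{-2}\le n^{-2}. \tag{C1}$$

With $\Lambda=\sup|Y_0|$, Eq. (4) gives $\eta_1\ge e^{-\Lambda/2}$. By (C1), $\sum_{n\ge2}\ln(1+\eta_n^{-1})\le\ln2$. Hence

$$\eta_0^{-1}\le2(1+e^{\Lambda/2})\,e^{(\mu+h-k^2)/T}.$$

Since $e^\Lambda=1+\sup\eta_0^{-1}$, this bounds $\Lambda$ in terms of $(\mu+h)/T$. It proves (5), and it shows that $1-\vartheta_1$ is bounded away from zero.

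**Background densities.** Define $\kappa_0=\delta(\lambda)$ and

$$\kappa_n=\frac{(n+2)\phi_n-n\phi_{n+2}}{2(n+1)}=\frac{2n(n+2)}{\pi(n^2+\lambda^2)((n+2)^2+\lambda^2)} .$$

A Fourier transform shows that $\kappa_n=[1-(n+1)^{-2}](P\kappa)_n$. Since $\bar\tau=(1-\bar\vartheta)P\bar\tau$, the bounds (C1) and the maximum principle give

$$\kappa_{n-1}*\bar\tau_1\le\bar\tau_n\le\kappa_n*\bar\rho_0 .$$

The same inequalities hold on $\lambda>0$ for the odd functions $\bar v\bar\tau$. The functions $\bar\tau_1$ and $\bar v_1\bar\tau_1$ are strictly positive there.

We have $\kappa_n\asymp\nu^2$ and $-\partial\kappa_n/\partial(\lambda^2)\asymp\nu^2/r^2$. For $\lambda,k>0$, the difference $\kappa_n(\lambda-k)-\kappa_n(\lambda+k)$ therefore lies between constant multiples of $k(1+k)^{\mp6}p\nu^2$. Integrating over $k$ yields

$$\bar\sigma_n\asymp\bar\tau_n\asymp\nu^2,\qquad \bar v_n\asymp p . \tag{C2}$$

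For $n=1$, the lower bounds follow from $\bar\sigma_1\ge s*\bar\tau_2$ and its odd analogue. In particular, the ray $\xi=0$ is regular.

**The constants $\alpha$ and $\beta$.** In any thermal state let $u_n=\int\tau_n$. By (2) and (C1),

$$\frac{2u_n}{1-[n+1]^{-2}}\le u_{n+1}+u_{n-1}\le\frac{2u_n}{1-[n]^{-2}} .$$

The two equality cases are solved by $\coth((n+1)\gamma)$ and $\coth(n\gamma)$. By the maximum principle, $u_n\tanh(n\gamma)$ is nondecreasing and $u_n\tanh((n+1)\gamma)$ is nonincreasing.

At $h=0$ the same argument shows that $nu_n$ is nondecreasing and $(n+1)u_n$ is nonincreasing. It also applies to $\tilde u_n=\int\lambda\bar v_n\bar\tau_n$, because the integrand is nonnegative and $s$ is even. Thus $\alpha$ and $\beta$ exist and are positive.

The rest of this appendix is needed only for (15). For $h>0$, the monotonicity above and (3) give

$$u_n\tanh(n\gamma)\le2m\le u_n\tanh((n+1)\gamma).$$

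Dividing by $h$, and letting $h\to0$ and then $n\to\infty$, we obtain $\alpha=2T\chi$.

Differentiating (4) gives the standard relations $2\pi\bar v_n\bar\tau_n=T\partial_\lambda Y_n$ and $2\pi\bar\tau_n=-T\partial_\mu Y_n$. An integration by parts then yields $\partial_\mu\tilde u_n=u_n$. Moreover, $\tilde u_n\le\tilde u_0\to0$ as $\mu\to-\infty$. By monotone convergence, $\beta=\int_{-\infty}^\mu\alpha\,d\mu'$.

## Appendix D: Separation of spin and charge at $T>0$

Throughout this appendix $L$ is large, $t\le L^2$ and $|x|=O(L)$.

**Long strings.** The quantities $X_n,H_n,N_n$ have the same sign, and $N_n=\bar\vartheta_nX_n$ where they are positive. Since $X^+\le P(H^+)$, the norms $d_n=\|H_n^+\|$ satisfy

$$d_n+\|N_n^+\|\le\tfrac12(d_{n-1}+d_{n+1}),\qquad d_n\le\tfrac12\big[1-(n+1)^{-2}\big](d_{n-1}+d_{n+1}).$$

By the second inequality and the maximum principle, $(n+1)d_n$ is nonincreasing. At $n=\lceil L\rceil$, the bounds (A6) and (C2) give $d_n\le C$. So $d_j\le CL/j$ for $j\ge L$.

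By the first inequality and (A1), $2\sum_{n>j}(n-j)\|N_n^+\|\le d_j$. The same reasoning applies to the negative parts of $H+\ell^H$ and $N+\ell^N$. We now use $|N|\le N^++(N+\ell^N)^-+\ell^N$ and apply (A1) to $\int H_n$. The result is

$$\mathcal M\ge0,\qquad \Big|2\mathcal M+\int H_j\Big|\le\frac{CL}j+2\sum_{n>j}n\|\ell_n^N\|\qquad(j\ge L). \tag{D1}$$

The last sum is the tail of a convergent series, by (3).

**Proof of (i).** Let $L^2=t+t_0$ with $t_0$ large, and let $x=KL$. With $A$ as in (A6), define

$$S=AL^2\,\nu(\nu^2-p^2)=AL^2\,\frac{n(n^2-\lambda^2)}{r^6}.$$

We show that $H\ge S$ for $n\ge1$ and $r\ge L/2$.

In the annulus $L/2\le r\le L$ we have

$$S=AL^2(2\nu^3-\nu/r^2)\le4AL\nu^2-A\nu .$$

There (A6) and (C2) give $H\ge(C^{-1}K-2C)L\nu^2-A\nu$. Hence $H\ge S$ in the annulus once $K$ is fixed large enough.

Let $\tilde S=S$ for $n\ge1$, $r\ge L/2$, and let $\tilde S=H$ elsewhere, including the row $n=0$. The operator $P$ averages over a step $(\pm1,u)$, where $u$ has density $2s$. This density is even, has unit variance and has exponential tails.

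Take a point with $r>L$. Steps longer than $r/2$ contribute $O(L^2e^{-\epsilon r})$ to $P\tilde S$, because $|\tilde S|\le CL^2$. The row $n=0$, where $S=0$ and $|H_0|\le CL^2e^{-\epsilon k^2}$, contributes an error of the same size. For the remaining steps we expand $S$ to fourth order. Since $\frac12\Delta S=2AL^2n/r^6$,

$$P\tilde S-S=AL^2\Big[\frac{2n}{r^6}+O(r^{-7})\Big]\ge\frac32AL^2\frac n{r^6}\qquad(r>L). \tag{D2}$$

Recall that $G_n(X)\ge X$ for $X\le0$, and $G_n(X)\ge(1-n^{-2})X$ for $X\ge0$. If $S\le0$, then (D2) gives $G(P\tilde S)\ge S$. If $S>0$, then $n>r/\sqrt2$ is large and $S/n^2\le AL^2n/r^6$, so (D2) again gives $G(P\tilde S)\ge S$.

The maximum principle now applies to $(\tilde S-H)^+$ and proves that $H\ge\tilde S$. As $\|S_n\|\to0$, Eq. (A4) gives $\mathcal M\le0$. Together with (D1), this yields $\mathcal M(t,KL)=0$. Since $m\ge0$ and $\mathcal M\ge0$, the magnetization vanishes for $x>KL$.

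The reflection used in Appendix B treats the left side, where it gives $\mathcal M=\frac12\lim\int\ell_n^H=M$. ∎

**Proof of (iii).** Let $\mathsf K$ be the symmetric matrix kernel in (1). Then $\delta X=\mathsf K\,\delta N$ and $\bar\sigma_a-(\mathsf K\bar\rho)_a=\delta_{a0}/2\pi$. Summing over species and rapidities,

$$\frac1{2\pi}\int\delta N_0=\langle\bar\sigma,\delta N\rangle-\langle\bar\rho,\delta X\rangle=\sum_a\int\bar\sigma_af_a(X_a). \tag{D3}$$

The exchange of sums is justified by $\|\Phi_{nm}\|\le2n$, $\sup\bar\rho_n\le Cn^{-4}$ and $\sum\|\delta N_m\|<\infty$.

By (A5) and (C2), the integrand in (D3) is bounded by $Cn/r^6$ for strings and by a Gaussian for $a=0$. It tends to zero as $x\to\infty$, so $\mathcal Q=-\int\delta N_0$. On a regular ray, $X_a\to\pm\infty$ according to the sign of $\xi-\bar v_a$. Dominated convergence and (A5) give (13).

For (14), note that $f_a(X_a)$ is constant across the window unless $X_a$ enters $[-\ell^X_a,0]$. For $a=0$ this requires $|k|\le Ct^{-1/2}$, by (A6) and $|\bar v_0\bar\sigma_0|\ge|k|/\pi$. For strings, (A6) and (C2) show that it requires

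$$|\lambda|\le C\Big(\frac{r^2}{\sqrt t}+\frac{r^4}{nt}\Big). \tag{D4}$$

The region $r>\varepsilon t^{1/3}$ has total weight $\sum_n\int n/r^6=O(t^{-1})$. In the complementary region, with $\varepsilon$ small and $t$ large, (D4) excludes $|\lambda|>n$. It then reduces to $|\lambda|\le Cn^2/\sqrt t$, a set of weight at most $Ct^{-1/2}\sum n^{-3}$. This proves (14). ∎

## Appendix E: The universal profile

**Uniqueness for (10).** Regard $u=U/y$ as a function on $\mathbb R^3\times\mathbb R$, with $y$ the radius in $\mathbb R^3$. The equation becomes

$$\Delta u=2y^{-2}\,\mathrm{sgn}(u)(|u|-1)^+ .$$

Let $u_1$ be a subsolution and $u_2$ a supersolution, both equal to $yq+O(1)$. Then $d=(u_1-u_2)^+$ is bounded and subharmonic. The axis $y=0$ is removable, as it has codimension three. In addition, $\Delta d\ge2d/y^2$ wherever $y|q|$ exceeds a constant.

The spherical mean $g(z)$ of $d$ at radius $z$ is bounded and nondecreasing. Suppose its limit is positive. The set where $y|q|$ is bounded fills a vanishing fraction of large spheres, so the mass of $\Delta d$ in the ball of radius $z$ is at least $z^2/C$. This gives $g'(z)\ge1/(Cz)$, contradicting boundedness. Hence $u_1\le u_2$, and (10) has at most one solution. Existence follows from the limit constructed below.

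**Properties of $\Psi$.** The functions $y^2q\mp y$ are a subsolution and a supersolution, so $|U-y^2q|\le y$. It follows that $|\Delta U|\le2|q|$, and elliptic regularity [15] makes $U$ of class $C^1$ up to $y=0$. Thus $\Psi$ is continuous and $|\Psi|\le1$. It is odd by uniqueness, and nondecreasing by comparison with translates in $q$.

For $q_1\ge\sqrt6$, compare $W=U-y$ with $W_1=\frac13y[y^2-2(q-q_1)^2]$ on the half-disc of radius $\sqrt3$ centered at $(0,q_1)$. Inside, $y^2\Delta W\le2W^+$ and $y^2\Delta W_1\ge2W_1^+$. On the arc, $y\le q$, and so

$$W_1=y^3-2y\le y^2q-2y\le W .$$

Both functions vanish at $y=0$. Hence $W\ge W_1$ on the half-disc, which gives $\Psi(q_1)=1$.

**Compactness.** Rescale $(n,\lambda)$ by $1/L$, and regard lattice functions as piecewise constant in $n$. Suppose that $f^L$ and $L^2(P-1)f^L$ are uniformly bounded on every strip $\varepsilon L\le n\le L/\varepsilon$. We claim that a subsequence converges in $L^2_{\rm loc}$ to some $f$, and that $L^2(P-1)f^L\to\frac12\Delta f$ weakly.

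Let $\zeta$ be a smooth cutoff on the scale $L$. In lattice units, with $f=f^L$,

$$\langle\zeta f,(1-P)\zeta f\rangle=\langle\zeta^2f,(1-P)f\rangle+\tfrac12\iint P(z,z')f(z)f(z')[\zeta(z)-\zeta(z')]^2\le C .$$

For $|\theta|\le\pi$, the symbol of $1-P$ satisfies

$$1-\frac{\cos\theta}{\cosh\omega}\ge C^{-1}\min(1,\theta^2+\omega^2).$$

A translation by $z$ therefore changes $\zeta f$ by at most $C(1+|z|)$ in the lattice $L^2$ norm. After rescaling, this is the Kolmogorov–Riesz criterion for compactness. The weak limit follows by moving $P$ onto a test function.

**Limits of the data.** In the limit, $n,\lambda,\nu,p$ denote rescaled variables. The inversion $(n,\lambda)\to(\nu,p)$ turns $n^2\Delta$ into $\nu^2\Delta$.

By (C1) and (C2), the compactness statement applies to $L^2\bar\sigma$ and $L^3\bar v\bar\sigma$. Their limits satisfy $\nu^2\Delta f=2f$. This says that $f/\nu^2$ is harmonic on $\mathbb R^5\times\mathbb R$, with $\nu$ the radius in $\mathbb R^5$. The axis is again removable. By (C2), $f/\nu^2$ is bounded by $C$ in the first case and by $C|p|$ in the second. Liouville's theorem makes it a multiple of $1$ or of $p$, respectively. The multiples are fixed by (9), since $\int\nu^2d\lambda=\pi/2n$ and $\int\lambda p\nu^2d\lambda=\pi/8n$.

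For the pulse we have $(P-1)\ell^X=P\ell^N$. The function $L^3\ell^N$ is bounded on strips, and it tends to zero in $L^1_{\rm loc}$ because $\sum n\|\ell^N_n\|<\infty$. So any limit of $L\ell^X$ is harmonic and bounded by $C\nu$. Liouville's theorem in $\mathbb R^4$ makes it a multiple of $\nu$, and the multiple is fixed by $\int\ell_n^X\to2M$. Altogether,

$$L^2\bar\sigma\to\frac{2\alpha}\pi\nu^2,\qquad L^3\bar v\bar\sigma\to\frac{8\beta}\pi p\nu^2,\qquad L\ell^X\to\frac{2M}\pi\nu. \tag{E1}$$

**Proof of (ii).** Put $L=\sqrt t$ and $x=\xi L$. We have $(P-1)X=PN$ and $|N_n|\le|X_n|/n^2$. Together with (A6) and (C2), this shows that the compactness statement applies to $LX$.

By the definition of $F_n$,

$$\big|N_n-\bar\vartheta_n[X_n^+-(X_n+\ell_n^X)^-]\big|\le\ell_n^N,$$

and $n^2\bar\vartheta_n\to1$ uniformly by (C1). Every limit $\mathcal X$ of $LX$ therefore satisfies

$$\nu^2\Delta\mathcal X=2\Big[\mathcal X^+-\Big(\mathcal X+\frac{2M}\pi\nu\Big)^-\Big],\qquad \mathcal X=\frac{8\beta}\pi\nu^2(p_0-p)+O(\nu),$$

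with $p_0=\alpha\xi/4\beta$. Setting $b=\sqrt{M/8\beta}$, the substitution

$$\mathcal X=\frac M\pi\Big[b\,U\Big(\frac\nu b,\frac{p_0-p}b\Big)-\nu\Big]$$

turns this into (10). So (10) has a solution, and by uniqueness the whole family $LX$ converges.

As $n\to\infty$, the point $(\nu,p)$ tends to the origin uniformly in $\lambda$. Since $U$ is $C^1$ up to the boundary and $\int\nu\,d\lambda=\pi$,

$$\lim_{n\to\infty}\int\mathcal X\,d\lambda=M\big[\Psi(p_0/b)-1\big]. \tag{E2}$$

Now average (D1) over $JL\le j\le2JL$, with $J\ge1$, and let $L\to\infty$. We may replace $H_j$ by $X_j$ because $\|N_j\|\le C/j^2$. The rapidity tails are controlled by (A6) and (C2). We find that every limit point of $-2\mathcal M(t,\xi\sqrt t)$ lies within $C/J$ of

$$\frac1J\int_J^{2J}dn\int\mathcal X\,d\lambda .$$

Letting $J\to\infty$ and using (E2),

$$\mathcal M(t,\xi\sqrt t)\to\frac M2\big[1-\Psi(p_0/b)\big],\qquad \frac{p_0}b=\frac{\alpha\xi}{\sqrt{2\beta M}}=\frac x{R(t)} .$$

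The convergence is uniform in $\xi$, because $\mathcal M$ is monotone with values in $[0,M]$ and the limit is continuous. ∎
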